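\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb R}
\newcommand{\Complex}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\avg}[2]{[\![#1]\!]_{#2}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Sharp Gaussian estimates]{Sharp Gaussian estimates for fundamental solutions of second order parabolic systems under elliptic local boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

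\begin{abstract}
Kim proved a Gaussian upper bound for divergence form parabolic systems with bounded, measurable, time-independent coefficients, assuming H\"older estimates for the associated elliptic system and its adjoint. We show that on $\Real^n$, $n\ge3$, the constant in the Gaussian bound is at most $C(EE^*)^{\theta_n}$, where $E$ and $E^*$ are the local boundedness constants of the two elliptic systems and $\theta_n=\lfloor n^2/8\rfloor/(n-2)$. This exponent is optimal in every dimension. In particular, the elliptic and parabolic local boundedness constants are always comparable if and only if $n\le6$. Finiteness of $E$ and $E^*$ is necessary for a Gaussian bound, and it does not imply continuity of solutions. The resulting characterization extends to coefficients that are Dini continuous in time, and fails for every concave modulus that is not Dini.
\end{abstract}

\maketitle

\section{Introduction}

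Aronson \cite{Aronson} showed that the fundamental solution of a real parabolic equation in divergence form with bounded measurable coefficients obeys Gaussian bounds. For complex equations, and hence for systems, this is no longer so. When $n\ge3$, even stationary solutions may be unbounded \cite{MNP,Frehse}. When the coefficients depend on time, singularities occur in the plane, as Mooney \cite{Mooney} showed, and on the line, by recent work of Auscher, Egert and Kosmala \cite{AEK}.

One therefore looks for conditions on the elliptic operator which guarantee a Gaussian upper bound. For complex equations with time-independent coefficients, Auscher \cite{Auscher} and Auscher and Tchamitchian \cite{AT} proved that elliptic H\"older estimates for the operator and its adjoint are equivalent to a Gaussian bound together with H\"older estimates for the heat kernel. In the plane these properties always hold \cite{AMT}. Kim \cite{Kim} treated systems, showing that elliptic H\"older estimates at every scale imply parabolic ones, and so a Gaussian bound. These results were later extended to rough domains by B\"ohnlein, Ciani and Egert \cite{BCE}, and Kim's argument was carried over to higher order equations by Zhang \cite{Zhang}. All these works go through H\"older continuity. The Gaussian bound by itself was characterized by Hofmann and Kim \cite{HK}, but in terms of a parabolic condition, namely local boundedness for the parabolic system and its adjoint. For Dirichlet forms, where positivity is available, an elliptic route to Gaussian bounds is given in \cite{BCF}.

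The goal of this article is to determine exactly how the parabolic estimates depend on the elliptic ones. For arbitrary time-independent coefficients, we prove that at each single point the parabolic local boundedness constant is controlled by the elliptic one raised to the power
\[
\theta_n=\frac{\lfloor n^2/8\rfloor}{n-2}.
\]
Thus $\theta_n=1$ for $3\le n\le6$, while $\theta_7=6/5$ and $\theta_8=4/3$. This gives a Gaussian bound with no continuity hypothesis. One might expect the loss for $n\ge7$ to be a defect of the proof, but we construct systems which show that $\theta_n$ cannot be lowered, even in the on-diagonal estimate. We also show that our hypothesis is necessary, that it is strictly weaker than that of \cite{Kim}, and that the assumption on the adjoint cannot be dropped. Finally, we allow the coefficients to depend on time, and prove that Dini continuity is the exact condition on the modulus under which the elliptic systems still decide whether a Gaussian bound holds.

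Several of the tools are borrowed. Treating time derivatives as source terms in an elliptic bootstrap is the method of \cite{Kim}. Dyadic telescoping of Dirichlet solutions is classical, and is used for gradient bounds of heat kernels in \cite{CJKS}. The passage between parabolic local boundedness and Gaussian bounds follows \cite{Davies,HK,CDK}. Our examples use radial complex coefficients, determined from a prescribed solution, as in \cite{MNP,Frehse,Mooney}. The optimality proof also uses Tartar's observation that a compactly supported change of variables is invisible to an elliptic equation (see \cite{KV}). We apply it to a part of the components, and so couple equations through their time derivatives only.

Section~\ref{sec:N} fixes the notation and collects known facts. The results are stated in Section~\ref{sec:M} and proved in Section~\ref{sec:P}.

\section{Notation and definitions}
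\label{sec:N}

\subsection{Basic notation}
Throughout, $n\ge3$. Points of $\Real^{n+1}$ are written $X=(x,t)$. The ball with center $x$ and radius $r$ is $B_r(x)$, and $Q_r(X)=B_r(x)\times(t-r^2,t)$. The center is omitted when it is the origin or is understood. The spatial gradient of $u$ is $Du$, and
\[
\avg{u}{S}=\Big(\frac1{\abs S}\int_S\abs u^2\Big)^{1/2}.
\]

\subsection{Elliptic and parabolic systems and their adjoints}
We consider operators $Lu=\dv(ADu)$ acting on functions with values in $\Real^N$. The coefficient $A=A(x,t)$ is a measurable field of linear maps of $\Real^{n\times N}$ with
\begin{equation}\label{eq:ell}
\ip{A\xi,\xi}\ge\nu_0\abs\xi^2,\qquad\abs{A\xi}\le M_0\abs\xi ,
\end{equation}
where $\nu_0>0$. No symmetry is assumed. We write $L(t)$ for the elliptic operator with coefficient $A(\cdot,t)$, and $L^*$ for the operator with coefficient $A^*$. Time reversal turns the adjoint system $u_t+L^*u=0$ into $u_t=L^\sharp u$, where $L^\sharp$ has coefficient $A(x,-t)^*$. If $A$ is time-independent, then $L^\sharp=L^*$. A complex system is regarded as a real system of twice the size.

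Unless stated otherwise, $C$ depends only on $n,N,\nu_0,M_0$.

\subsection{Weak solutions and the fundamental solution}
A solution of $Lu=0$ in a ball $B$ is a distributional solution in $H^1(B)$. A solution of $u_t=Lu$ in $B\times(a,b)$ is a distributional solution in $L^2(a,b;H^1(B))$. It is continuous in time with values in $L^2_{\rm loc}(B)$.

For $t>s$, let $S(t,s)$ be the operator on $L^2(\Real^n)$ which solves the Cauchy problem for $u_t=Lu$ in the energy class. Its integral kernel $\Gamma(x,t;y,s)$, if there is one, is the fundamental solution. For $0<R\le\infty$, we say that $L$ has a \emph{Gaussian bound up to time $R^2$} if there are $C_0,c_0>0$ such that, whenever $0<t-s<R^2$, the kernel exists and
\[
\abs{\Gamma(x,t;y,s)}\le C_0(t-s)^{-n/2}e^{-c_0\abs{x-y}^2/(t-s)}\quad\text{for a.e. }x,y.
\]
Here $\abs\Gamma$ is the operator norm. For time-independent coefficients we write $\Gamma(x,t;y)=\Gamma(x,t;y,0)$.

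\subsection{Some preliminary results and known facts}
We use the local energy (Caccioppoli) estimates freely.

\begin{lemma}[Higher integrability]\label{lem:GS}
There is $q=q(n,N,\nu_0,M_0)\in(2,n)$ such that every solution of $u_t=Lu$ in $Q_r$ satisfies
\[
\Big(\frac1{\abs{Q_{r/2}}}\int_{Q_{r/2}}\abs{Du}^q\Big)^{1/q}\le\frac Cr\avg u{Q_r}.
\]
\end{lemma}
\begin{proof}
Combine the reverse H\"older inequality of Giaquinta and Struwe \cite{GS} with the energy estimate.
\end{proof}

We fix $p\in(2,\infty)$ and $\mu\in(0,\frac{n-2}2)$ by $\frac1p+\frac1q=\frac12$ and $\mu=\frac nq-1$. Apply Lemma~\ref{lem:GS} to a stationary solution, and then use the Sobolev and H\"older inequalities. This shows that every solution of an elliptic system $Lu=0$ in $B_r$ satisfies
\begin{equation}\label{eq:univ}
\avg u{B_\rho}\le C(r/\rho)^\mu\avg u{B_r},\qquad0<\rho\le r.
\end{equation}

\begin{lemma}[Time derivatives]\label{lem:time}
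Let $A$ be time-independent and let $u_t=Lu$ in $Q_1$. Then $u$ is smooth on $[-\frac14,0]$ with values in $H^1(B_{1/2})$, and
\[
\sup_{-1/4\le t\le0}\norm{\partial_t^mu(t)}_{H^1(B_{1/2})}\le C_m\norm u_{L^2(Q_1)},\qquad m\ge0.
\]
\end{lemma}
\begin{proof}
We recall the argument of \cite[Lemma 4.1]{Kim}. Mollification in $t$ preserves the equation, so we may assume that $u$ is smooth in $t$. Let $\zeta$ be a cut-off function between $Q_\sigma$ and $Q_\tau$, where $\sigma<\tau<1$. Testing with $\zeta^2u_t$ and using the energy estimate for the solution $u_t$, we get
\[
\int_{Q_\sigma}\abs{u_t}^2\le\frac12\int_{Q_\tau}\abs{u_t}^2+\frac C{(\tau-\sigma)^2}\int_{Q_\tau}\abs{Du}^2 .
\]
The usual iteration removes the first term on the right. By induction, all $\partial_t^mu$ and $D\partial_t^mu$ are controlled in $L^2(Q_{3/4})$. The Sobolev inequality in $t$ finishes the proof.
\end{proof}

\begin{lemma}[Weighted energy estimates]\label{lem:davies}
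Let $\psi(x)$ be bounded and Lipschitz with $\abs{D\psi}\le\gamma$, and put $\Lambda=M_0^2/\nu_0$. Then $u(t)=S(t,s)f$ satisfies
\[
\norm{e^\psi u(t)}_2\le e^{\Lambda\gamma^2(t-s)}\norm{e^\psi f}_2,\qquad
\int_s^t\norm{e^\psi Du}_2^2\le Ce^{C\gamma^2(t-s)}\norm{e^\psi f}_2^2 .
\]
\end{lemma}
\begin{proof}
We have $\frac12\frac d{dt}\norm{e^\psi u}_2^2\le\int e^{2\psi}(2M_0\gamma\abs u\abs{Du}-\nu_0\abs{Du}^2)$. Apply the inequalities of Young and Gronwall.
\end{proof}

\section{Main results}
\label{sec:M}

\begin{definition}
Let $0<R\le\infty$. For time-independent $L$, let $E_L^R(x)\in[1,\infty]$ be the least constant such that
\[
\avg u{B_\rho(x)}\le E_L^R(x)\,\avg u{B_r(x)}
\]
whenever $0<\rho\le r<R$ and $Lu=0$ in $B_r(x)$. For arbitrary $L$, let $P_L^R(X)$ be the least constant such that
\[
\avg u{Q_\rho(X)}\le P_L^R(X)\,\avg u{Q_r(X)}
\]
whenever $0<\rho\le r<R$ and $u_t=Lu$ in $Q_r(X)$. We put $E_L^R=\sup_xE_L^R(x)$ and $P_L^R=\sup_XP_L^R(X)$, and we omit $R$ when $R=\infty$.
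\end{definition}

\begin{remark}\label{rmk:LB}
By Lebesgue's differentiation theorem, $E_L^R$ and $P_L^R$ are comparable, up to dimensional factors, to the best constants $M$ in the local boundedness estimates
\[
\norm u_{L^\infty(B_{r/2})}\le M\avg u{B_r}\quad\text{and}\quad\norm u_{L^\infty(Q_{r/2})}\le M\avg u{Q_r}\qquad(r<R).
\]
In particular, the hypothesis $[u]_{C^{\mu_0}(B_r)}\le H_0r^{-n/2-\mu_0}\norm u_{L^2(B_{2r})}$ of \cite{Kim} gives $E_L\le C(1+H_0)$ for any $\mu_0\in(0,1]$.
\end{remark}

Recall that $\theta_n=\lfloor n^2/8\rfloor/(n-2)$. The first theorem concerns a single point, and assumes nothing about solutions at other points.

\begin{theorem}\label{thm:local}
Let $A$ be time-independent. For every $X=(x,t)$ and $0<R\le\infty$,
\[
E_L^R(x)\le P_L^R(X)\le C\,E_L^R(x)^{\theta_n}.
\]
\end{theorem}

\begin{theorem}\label{thm:gauss}
Let $A$ be time-independent. Then $L$ has a Gaussian bound for all times if and only if $E_L$ and $E_{L^*}$ are finite. In that case, for all $t>0$ and a.e. $x,y$,
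\begin{equation}\label{eq:main}
\abs{\Gamma(x,t;y)}\le\frac{C(E_LE_{L^*})^{\theta_n}}{t^{n/2}}\Big(1+\frac{\abs{x-y}^2}t\Big)^{n/2}\exp\Big(-\frac{\nu_0\abs{x-y}^2}{4M_0^2\,t}\Big).
\end{equation}
\end{theorem}

To state the optimality of $\theta_n$, put $K_L=\sup_{t>0}t^{n/2}\norm{\Gamma(\cdot,t;\cdot)}_\infty$.

\begin{theorem}\label{thm:sharp}
Let $n\ge3$ and $0\le\theta<\theta_n$. There are $N,\nu_0,M_0$ and operators $\cL_\delta$ with smooth time-independent coefficients satisfying \eqref{eq:ell} such that $E_{\cL_\delta}$ and $E_{\cL_\delta^*}$ are finite and
\[
\frac{K_{\cL_\delta}}{(E_{\cL_\delta}E_{\cL_\delta^*})^\theta}\to\infty\quad\text{as }\delta\to0 .
\]
Consequently, $\theta_n$ cannot be replaced by $\theta$ in Theorem~\ref{thm:local} or in Theorem~\ref{thm:gauss}.
\end{theorem}

\begin{remark}
Thus $\theta_n$ is the least exponent that is valid for all ellipticity constants. The number $\nu_0/(4M_0^2)$ in \eqref{eq:main} is also optimal, as the equation $u_t=a\Delta u$ with $\operatorname{Re}a=\nu_0$ and $\abs a=M_0$ shows. We do not claim that the polynomial factor is optimal.
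\end{remark}

Kang and Kim \cite{KK} related elliptic local boundedness to pointwise bounds for Green's matrices. Their point of view gives another form of the criterion.

\begin{corollary}
Let $A$ be time-independent. Then $L$ has a Gaussian bound for all times if and only if there is $C_1$ such that, for each bounded $f$ with compact support, the solution $v\in\dot H^1(\Real^n)\subset L^{2n/(n-2)}$ of $-Lv=f$ satisfies
\begin{equation}\label{eq:newton}
\abs{v(x)}\le C_1\int\abs{x-y}^{2-n}\abs{f(y)}\,dy\quad\text{for a.e. }x.
\end{equation}
\end{corollary}
\begin{proof}
Integrating a Gaussian bound in time gives \eqref{eq:newton} for $(z-L)^{-1}f$, uniformly in $z>0$. These functions converge weakly in $\dot H^1$ to $v$ as $z\to0$, so \eqref{eq:newton} holds.

Conversely, \eqref{eq:newton} passes to $L^*$ by duality. Let $Lu=0$ in $B_1$, let $f$ be bounded and supported in $B_{1/2}$, and let $-L^*v=f$. If $\zeta\in C_c^\infty(B_{7/8})$ equals $1$ on $B_{3/4}$, then
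\[
\int u\cdot f=\int\ip{A(D\zeta\otimes u),Dv}-\ip{ADu,D\zeta\otimes v}.
\]
We have $\abs v\le CC_1\norm f_1$ outside $B_{5/8}$. By the energy estimates for $u$ and $v$, the right side is at most $CC_1\norm f_1\norm u_{L^2(B_1)}$. Translation and scaling give $E_L<\infty$. The same holds for $L^*$, and Theorem~\ref{thm:gauss} applies.
\end{proof}

The next theorem shows that our hypothesis is strictly weaker than H\"older regularity, and that neither half of it is redundant.

\begin{theorem}\label{thm:ex}
For every $n\ge3$ there are scalar operators $L_0$ and $L_\epsilon$ with complex time-independent coefficients which have the following properties.
\begin{enumerate}
\item[(a)] $L_0$ has a Gaussian bound for all times, but $L_0u=0$ has a discontinuous solution.
\item[(b)] $E_{L_\epsilon}<\infty$, but $L_\epsilon^*u=0$ has a solution which is not locally bounded.
\end{enumerate}
\end{theorem}

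Finally, we consider time-dependent coefficients. Let $\omega$ be continuous and nondecreasing on $[0,\infty)$ with $\omega(0)=0$, and suppose that
\begin{equation}\label{eq:mod}
\norm{A(\cdot,t)-A(\cdot,s)}_{L^\infty(\Real^n)}\le\omega(\abs{t-s})\quad\text{for all }t,s.
\end{equation}

\begin{theorem}\label{thm:dini}
\begin{enumerate}
\item[(a)] Assume \eqref{eq:mod} with $\int_0^{R^2}\omega(\tau)\,d\tau/\tau<\infty$. Then $L$ has a Gaussian bound up to time $R^2$ if and only if
\[
\sup_t\big(E^R_{L(t)}+E^R_{L(t)^*}\big)<\infty .
\]
\item[(b)] Let $\omega$ be concave with $\int_0^1\omega(\tau)\,d\tau/\tau=\infty$. For every $n\ge3$ there is a complex scalar operator satisfying \eqref{eq:mod} and $\sup_t(E_{L(t)}+E_{L(t)^*})<\infty$, for which $u_t=Lu$ has a solution in $Q_1$ that is unbounded in every $Q_r$. This operator has no Gaussian bound up to any positive time.
\end{enumerate}
\end{theorem}

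\section{Proof of Main Results}
\label{sec:P}

\subsection{Some technical lemmas and proofs}
For $\beta\ge0$ we use the Morrey norm at the origin
\[
\norm v_{(\beta)}=\sup_{j\ge1}2^{-j\beta}\avg v{B_{2^{-j}}}.
\]

\begin{lemma}\label{lem:step}
Let $A$ be time-independent, $R>1$ and $E=E_L^R(0)<\infty$. Let $v\in H^1(B_{1/2})$ satisfy $Lv=f\in L^2(B_{1/2})$. If $\beta\ge0$ and $0\le\beta'<\beta+2$, then
\[
\norm v_{(\beta)}\le CE^{(1-\beta/\mu)_+}\big(\norm v_{L^2(B_{1/2})}+\norm f_{(\beta')}\big),
\]
where $C$ also depends on $\beta$ and $\beta'$.
\end{lemma}
\begin{proof}
Write $r_j=2^{-j}$ and $M=E^{(1-\beta/\mu)_+}$. For $s\ge1$ we have $\min(E,s^\mu)\le Ms^\beta$. So the definition of $E$ and \eqref{eq:univ} show that every solution of $Lh=0$ in $B_{r_l}$ satisfies
\begin{equation}\label{eq:interp}
r_j^\beta\avg h{B_{r_j}}\le CMr_l^\beta\avg h{B_{r_l}},\qquad j\ge l.
\end{equation}
Let $w_l\in H_0^1(B_{r_l})$ solve $Lw_l=f$. By ellipticity and Poincar\'e's inequality,
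\[
\avg{w_l}{B_{r_l}}\le Cr_l^2\avg f{B_{r_l}}\le Cr_l^{2-\beta'}\norm f_{(\beta')}.
\]
In $B_{r_j}$ we have
\begin{equation}\label{eq:tele}
v=(v-w_1)+\sum_{l=2}^j(w_{l-1}-w_l)+w_j .
\end{equation}
Here $v-w_1$ solves the homogeneous system in $B_{r_1}$, and $w_{l-1}-w_l$ solves it in $B_{r_l}$. Hence \eqref{eq:interp} gives
\[
r_j^\beta\avg v{B_{r_j}}\le CM\Big(\norm v_{L^2(B_{1/2})}+\sum_{l=1}^jr_l^{\beta+2-\beta'}\norm f_{(\beta')}\Big).
\]
The sum is bounded because $\beta'<\beta+2$.
\end{proof}

The next lemma is the equivalence of \cite{HK}. We prove it because we need measurable coefficients and the precise constants.

\begin{lemma}\label{lem:HK}
An operator $L$, possibly time-dependent, has a Gaussian bound up to time $R^2$ if and only if $P_L^R$ and $P_{L^\sharp}^R$ are finite. In that case, for $0<\tau=t-s<R^2$,
\begin{equation}\label{eq:HK}
\abs{\Gamma(x,t;y,s)}\le\frac{CP_L^RP_{L^\sharp}^R}{\tau^{n/2}}\Big(1+\frac{\abs{x-y}^2}\tau\Big)^{n/2}e^{-\abs{x-y}^2/(4\Lambda\tau)}.
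\end{equation}
\end{lemma}
\begin{proof}
Suppose that both constants are finite. Let $\psi$ and $\gamma$ be as in Lemma~\ref{lem:davies}, put $S^\psi=e^\psi Se^{-\psi}$, and define $r$ by $r^{-2}=4/\tau+\gamma^2$. Since $\gamma r\le1$, the weight $e^\psi$ is comparable to a constant on each ball of radius $r$. Remark~\ref{rmk:LB} on the cylinders $Q_r(x,t)$, continuity in time, and Lemma~\ref{lem:davies} give
\[
\norm{S^\psi(t,t-r^2)}_{L^2\to L^\infty}\le CP_L^Rr^{-n/2}.
\]
The same argument for the adjoint system gives, by duality,
\[
\norm{S^\psi(s+r^2,s)}_{L^1\to L^2}\le CP_{L^\sharp}^Rr^{-n/2}.
\]
Using Lemma~\ref{lem:davies} between the times $s+r^2$ and $t-r^2$, we find that $S^\psi(t,s)$ maps $L^1$ to $L^\infty$. So the kernel exists, and for a.e. $x,y$,
\[
\abs{\Gamma(x,t;y,s)}\le CP_L^RP_{L^\sharp}^R(4/\tau+\gamma^2)^{n/2}e^{\Lambda\gamma^2\tau-\psi(x)+\psi(y)}.
\]
Let $\psi$ run through the truncations of $\xi\cdot x$ at integer levels, with $\xi\in\mathbb Q^n$ and $\gamma=\abs\xi$. Outside a single null set, the inequality then holds with $\psi(x)=\xi\cdot x$ for every $\xi\in\Real^n$. The choice $\xi=(x-y)/(2\Lambda\tau)$ gives \eqref{eq:HK}.

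Conversely, assume a Gaussian bound. By translation and scaling it suffices to consider a solution $u$ in $Q_1$, with $R>1$. Fix $t\in(-\frac14,0)$ and a bounded $f$ supported in $B_{1/2}$. Put $v(s)=S(t,s)^*f$ for $-1<s<t$. Then $\abs{v(y,s)}\le C\norm f_1$ if $\abs y\ge\frac58$ or $s\le-\frac12$, where $C$ now depends on $C_0$ and $c_0$ too. Since $v(t)=0$ outside $B_{1/2}$, the energy estimate with a spatial cut-off gives
\[
\norm{Dv}_{L^2((B_{7/8}\setminus B_{3/4})\times(-1,t))}\le C\norm f_1 .
\]
Let $\zeta(y,s)=\zeta_1(y)\zeta_2(s)$. Here $\zeta_1\in C_c^\infty(B_{7/8})$ equals $1$ on $B_{3/4}$, and $\zeta_2$ is smooth, equals $1$ for $s\ge-\frac12$, and vanishes for $s\le-\frac34$. Differentiating $\int\zeta u\cdot v\,dy$ in $s$, we obtain
\[
\int u(t)\cdot f=\int_{-1}^t\int\zeta_s\,u\cdot v+\ip{A(D\zeta\otimes u),Dv}-\ip{ADu,D\zeta\otimes v}.
\]
The right side is at most $C\norm f_1\norm u_{L^2(Q_1)}$. Hence $\norm u_{L^\infty(Q_{1/2})}\le C\norm u_{L^2(Q_1)}$, and $P_L^R<\infty$. The Gaussian bound passes to $L^\sharp$, so $P_{L^\sharp}^R<\infty$ as well.
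\end{proof}

\begin{lemma}\label{lem:pert}
Let $L$ and $\tilde L$ have coefficients $A$ and $\tilde A$ satisfying \eqref{eq:ell}. Suppose that $P=P^R_{\tilde L}(X)<\infty$, and put
\[
\eta(\tau)=\Big(\frac1{\abs{Q_\tau}}\int_{Q_\tau(X)}\abs{A-\tilde A}^p\Big)^{1/p}.
\]
If $0<\rho\le r<R$ and $u_t=Lu$ in $Q_r(X)$, then
\[
\avg u{Q_\rho(X)}\le CP\exp\Big(CP\int_\rho^r\eta(\tau)\frac{d\tau}\tau\Big)\avg u{Q_r(X)}.
\]
\end{lemma}
\begin{proof}
Let $r_j=2^{-j}r$ and $U_j=\avg u{Q_{r_j}}$. For $l\ge1$, let $w_l$ solve
\[
\partial_tw_l-\tilde Lw_l=\dv((A-\tilde A)Du)\quad\text{in }Q_{r_l}
\]
with zero initial and lateral data. The energy, Poincar\'e and H\"older inequalities and Lemma~\ref{lem:GS} give
\[
\avg{w_l}{Q_{r_l}}\le Cr_l\avg{(A-\tilde A)Du}{Q_{r_l}}\le C\eta(r_l)U_{l-1}.
\]
The function $u-w_l$ solves the parabolic system for $\tilde L$ in $Q_{r_l}$. Decomposing $u$ as in \eqref{eq:tele}, we get
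\[
U_j\le CP\Big(U_0+\sum_{l=1}^j\eta(r_l)U_{l-1}\Big).
\]
The discrete Gronwall inequality yields $U_j\le CPU_0\exp(CP\sum_{l=1}^j\eta(r_l))$. Now use $\eta(r_l)\le C\eta(\tau)$ for $r_l\le\tau\le r_{l-1}$, and choose $j$ with $r_{j+1}<\rho\le r_j$.
\end{proof}

\begin{lemma}\label{lem:origin}
Let $A$ be time-independent.
\begin{enumerate}
\item[(a)] If $A$ is constant outside $B_s(0)$, then every solution of $Lu=0$ in $B_r(0)$ satisfies $\avg u{B_\rho(0)}\le C\avg u{B_r(0)}$ for $s\le\rho\le r$.
\item[(b)] If $A$ is $C^1$ away from the origin and $\abs x\abs{DA(x)}\le M_1$, then $E_L\le CE_L(0)$, where $C$ also depends on $M_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Apply Lemma~\ref{lem:pert} with constant $\tilde A$. Then $P\le C$ and $\eta(\tau)\le C(s/\tau)^{n/p}$.

(b) Let $Lu=0$ in $B_r(x)$, where $x\ne0$. Schauder estimates give $\abs{u(x)}\le C\avg u{B_s(x)}$ for $s\le\min(r,\abs x/2)$. If $r\le4\abs x$, take $s=r/8$. Otherwise take $s=\abs x/2$ and use
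\[
B_{\abs x/2}(x)\subset B_{2\abs x}(0)\subset B_{r/2}(0)\subset B_r(x).
\]
In both cases $\abs{u(x)}\le CE_L(0)\avg u{B_r(x)}$. The claim follows from Remark~\ref{rmk:LB}.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:local} and~\ref{thm:gauss}}
Solutions of the elliptic system are stationary solutions of the parabolic one, so $E_L^R(x)\le P_L^R(X)$.

For the other inequality we may assume that $X=0$, that $R>1$, that $E=E_L^R(0)$ is finite, and that $u$ is a solution in $Q_1$ with $\norm u_{L^2(Q_1)}=1$. Fix $t\in[-\frac14,0]$ and put $v_m=\partial_t^mu(t)$. By Lemma~\ref{lem:time}, we have $Lv_m=v_{m+1}$ in $B_{1/2}$ and $\norm{v_m}_{L^2(B_{1/2})}\le C_m$. Let
\[
\beta_m=\frac{4\mu m}{n-2}.
\]
Since $\mu<\frac{n-2}2$, we have $\beta_{m+1}<\beta_m+2$. Lemma~\ref{lem:step} therefore gives
\[
1+\norm{v_m}_{(\beta_m)}\le C_mE^{(1-\frac{4m}{n-2})_+}\big(1+\norm{v_{m+1}}_{(\beta_{m+1})}\big).
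\]
As soon as $\beta_m\ge n/2$, we have $\norm{v_m}_{(\beta_m)}\le C\norm{v_m}_{L^2(B_{1/2})}\le C_m$. Multiplying finitely many of these inequalities, we obtain $\norm{v_0}_{(0)}\le CE^\theta$, where
\[
\theta=\sum_{m\ge0}\Big(1-\frac{4m}{n-2}\Big)_+=\max_{k\ge1}\sum_{m=0}^{k-1}\Big(1-\frac{4m}{n-2}\Big)=\max_{k\ge1}\frac{k(n-2k)}{n-2}.
\]
The integer $k(n-2k)$ equals $(n^2-(n-4k)^2)/8$, and the least value of $(n-4k)^2$ is at most $4$. Hence
\begin{equation}\label{eq:theta}
\max_{k\ge1}k(n-2k)=\lfloor n^2/8\rfloor=(n-2)\theta_n .
\end{equation}
Thus $\avg{u(t)}{B_\rho}\le CE^{\theta_n}$ for $\rho\le\frac12$ and $-\frac14\le t\le0$. Averaging in $t$ gives $\avg u{Q_\rho}\le CE^{\theta_n}$ for $\rho\le\frac12$, and the case $\rho>\frac12$ is trivial. This proves Theorem~\ref{thm:local}.

Theorem~\ref{thm:gauss} follows from Lemma~\ref{lem:HK} and Theorem~\ref{thm:local}, applied to $L$ and $L^*$. \qed

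\subsection{Proof of Theorem~\ref{thm:sharp}}
We first fix notation that is used in all the examples. Let $r=\abs x$, $\hat x=x/r$, $\cD=r\partial_r$ and $Y=x_1/r$. Let $a(r)$ and $b(r)$ be bounded complex functions whose real parts are bounded below by a positive constant. We denote by $L[a,b]$ the scalar operator with coefficient $a\,\hat x\otimes\hat x+b(I-\hat x\otimes\hat x)$. It is elliptic, and its adjoint is its complex conjugate. If $Z$ is a spherical harmonic of degree $\ell$, then
\begin{equation}\label{eq:radial}
r^2L[a,b](f(r)Z)=\big((\cD+n-2)(a\cD f)-\ell(\ell+n-2)bf\big)Z .
\end{equation}
We also put $\kappa(\lambda)=\lambda(\lambda+n-2)/(n-1)$. Square roots are principal values.

By \eqref{eq:theta}, we may fix $k\ge1$ with $k(n-2k)=(n-2)\theta_n$. Then we choose $\alpha\in(0,\frac{n-2}2)$ close to $\frac{n-2}2$ and a small $\epsilon>0$ such that
\begin{equation}\label{eq:choice}
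2k(\alpha+1-k)-2\epsilon(k-1)-\epsilon n/2>(n-2)\theta .
\end{equation}
Below, $\delta>0$ is small. All constants, including those implicit in $\approx$, are independent of $\delta$.

In the construction, each of $k$ scalar equations amplifies a solution by $\delta^{-\alpha}$ over its own range of scales. Consecutive equations are coupled only through the time derivative. A stationary solution is therefore amplified once, while a time-dependent solution can be amplified $k$ times.

\medskip
\emph{Step 1. One equation.}
For $\lambda\ne1$ on the segment from $1$ to $-\alpha+i$, we have
\[
(n-1)\operatorname{Im}\kappa(\lambda)=(2\operatorname{Re}\lambda+n-2)\operatorname{Im}\lambda>0,
\]
while $\kappa(1)=1$. Hence the real parts of $\kappa(\lambda)^{\pm1/2}$ are bounded below on this segment by a positive constant.

Given $\epsilon_0>0$, choose $\vartheta\in C_c^\infty(2\delta,1)$ with $0\le\vartheta\le1$, $\abs{\cD\vartheta}\le\epsilon_0$, $\abs{\cD^2\vartheta}\le1$, and $\vartheta=1$ on $[C_1\delta,1/C_1]$, where $C_1=C_1(\epsilon_0)$. Put $\lambda(r)=1+\vartheta(r)(-\alpha+i-1)$ and
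\[
a=\kappa(\lambda)^{-1/2},\qquad b=\kappa(\lambda)^{1/2}+\frac{\cD(a\lambda)}{n-1},\qquad f_1(r)=\exp\int_1^r\lambda(s)\frac{ds}s .
\]
Fix $\epsilon_0$ so small that $L_1=L[a,b]$ is elliptic uniformly in $\delta$. This operator is the Laplacian outside $\{2\delta<r<1\}$. Since $\cD f_1=\lambda f_1$, formula \eqref{eq:radial} gives $L_1(f_1Y)=0$. Moreover, there is $\gamma\in\Complex$ with
\[
f_1=r\ \text{ for }r\ge1,\qquad f_1=\gamma r\ \text{ for }r\le2\delta,\qquad\abs\gamma\approx\delta^{-1-\alpha}.
\]
For $r\le1$ we have $\abs{f_1}+\abs{\cD f_1}\le Cr^{-\alpha}$. Since $\alpha<\frac{n-2}2$, it follows that $\norm{f_1Y}_{H^1(B_3)}\le C$.

For $1\le j\le k$, let $L_j$ have the coefficient of $L_1$ evaluated at $x/\delta^{j-1}$, and let $f_j(r)=\delta^{j-1}f_1(r/\delta^{j-1})$. Then $L_j=\Delta$ outside $\{2\delta^j<r<\delta^{j-1}\}$, and $L_j(f_jY)=0$. Also $f_j=r$ for $r\ge\delta^{j-1}$, and $f_j=\gamma r$ for $r\le2\delta^j$. We have
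\begin{equation}\label{eq:Ej}
E_{L_j}(0)=E_{L_1}(0)\le C\delta^{-(n-2)/2}.
\end{equation}
Indeed, for $L_1$ we use Lemma~\ref{lem:origin}(a) for radii above $1$, estimate \eqref{eq:univ} for radii between $\delta$ and $1$, and harmonicity for radii below $\delta$.

\medskip
\emph{Step 2. The coupling.}
Let $L^\circ=\operatorname{diag}(L_1,\dots,L_k)$ act on $\Complex^k$-valued functions. On each shell $\Sigma_j=\{\delta^j<r<2\delta^j\}$, $1\le j<k$, it is the Laplacian. Since $n\ge3$, there is a real $\varphi\in C_c^\infty(1,2)$ with
\[
\abs\varphi\le\tfrac12,\qquad\int\varphi(s)s^{n-1}ds=0,\qquad\int\varphi(s)s\,ds\ne0 .
\]
Define
\[
\Phi_j(x)=\Big(n\int_0^r\big(1+\varphi(s/\delta^j)\big)s^{n-1}ds\Big)^{1/n}\hat x .
\]
This diffeomorphism is the identity outside a compact subset of $\Sigma_j$. Its Jacobian matrix $\Phi_j'$ has determinant $1+\varphi(r/\delta^j)$.

Let $e_1,\dots,e_k$ be the standard basis of $\Complex^k$, and let $\Pi_j$ be the orthogonal projection onto the span of $e_j+e_{j+1}$. Put
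\[
Tv=\Pi_j(v\circ\Phi_j^{-1})+(I-\Pi_j)v\quad\text{on }\Sigma_j,
\]
and $Tv=v$ outside the shells. Let $L$ be the operator whose coefficient $A$ agrees with the coefficient $A^\circ$ of $L^\circ$ outside the shells, and on $\Sigma_j$ equals
\[
\Big(\frac{\Phi_j'(\Phi_j')^{\top}}{\det\Phi_j'}\circ\Phi_j^{-1}\Big)\otimes\Pi_j+I\otimes(I-\Pi_j).
\]
Then $A$ is smooth, it is elliptic uniformly in $\delta$, and $\abs x\abs{DA}\le C$. Moreover, $L=\Delta$ outside $B_1$, and $L^*$ is the complex conjugate of $L$.

Let $B$ be a ball centered at the origin whose boundary does not meet the shells, and let $(\cdot,\cdot)$ be the Hermitian product of $L^2(B)$. A change of variables gives
\begin{equation}\label{eq:change}
(ADTv,DTw)=(A^\circ Dv,Dw),\qquad(Tv,Tw)=(Jv,w),
\end{equation}
where
\[
J(x)=I+\sum_{j=1}^{k-1}\varphi(r/\delta^j)\Pi_j .
\]
So $T$ maps the solutions of $L^\circ v=0$ in $B$ onto those of $Lu=0$, and it changes $L^2(B)$ norms by bounded factors. Every radius is within a factor $2$, from above and from below, of the radius of such a ball. Thus \eqref{eq:Ej} implies
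\begin{equation}\label{eq:EL}
E_L(0)=E_{L^*}(0)\le C\delta^{-(n-2)/2}.
\end{equation}

\medskip
\emph{Step 3. Large solutions of $LU=zU$.}
Put $V_1=f_1Ye_1$, and define $V_{m+1}\in H_0^1(B_3)$ by $L^\circ V_{m+1}=JV_m$. Then $\norm{V_m}_{H^1(B_3)}\le C^m$. So there is $z_0>0$, independent of $\delta$, such that
\[
U_z=\sum_{m\ge1}z^{m-1}TV_m
\]
converges and satisfies $\norm{U_z}_{H^1(B_3)}\le C$ for $\abs z\le z_0$. By \eqref{eq:change}, $LU_z=zU_z$ in $B_3$.

The matrix $J$ is tridiagonal, so the components of $V_j$ with index greater than $j$ vanish. For $j\le k$, let $W_j$ be the $j$th component of $V_j$. Then
\[
L_{j+1}W_{j+1}=\tfrac12\varphi(r/\delta^j)W_j,\qquad1\le j<k.
\]
We claim that
\begin{equation}\label{eq:cj}
W_j=c_jf_jY\ \text{ in }B_{\delta^{j-1}},\qquad c_1=1,\qquad\abs{c_{j+1}}\approx\abs\gamma\delta^{2j}\abs{c_j}.
\end{equation}
Suppose that $W_j$ has this form. The source term for $W_{j+1}$ is then $F(r)Y$, where $F=\frac12c_j\gamma r\varphi(r/\delta^j)$. The solution of $\Delta W=FY$ in $H_0^1(B_3)$ equals $c_{j+1}rY$ in $B_{\delta^j}$ for some number $c_{j+1}$. Green's formula with the function $(r^{1-n}-3^{-n}r)Y$ gives
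\[
c_{j+1}=-\frac1n\int F(r)\big(1-(r/3)^n\big)dr=-\frac{c_j\gamma\delta^{2j}}{2n}\Big(\int\varphi(s)s\,ds+O(\delta^n)\Big).
\]
In a neighborhood of $\{r\ge\delta^j\}$ we have $L_{j+1}=\Delta$ and $f_{j+1}=r$. So if we replace $W$ by $c_{j+1}f_{j+1}Y$ in $B_{\delta^j}$, we obtain a solution of the Dirichlet problem which defines $W_{j+1}$. By uniqueness, this proves \eqref{eq:cj}.

Let $\phi=\abs G^{-1}\mathbf 1_G\,e_k$, where $G=B_{\delta^k}\cap\{x_1>0\}$. Then $\norm\phi_1=1$ and $\norm\phi_2\le C\delta^{-kn/2}$. The function $g(z)=(U_z,\phi)$ is holomorphic, and $\abs g\le C\delta^{-kn/2}$ for $\abs z\le z_0$. On $G$ we have $TV_k=V_k$ and $W_k=c_k\gamma x_1$. Hence
\[
\abs{g^{(k-1)}(0)}\approx\abs{c_k\gamma}\delta^k\approx\abs\gamma^k\delta^{k^2}\approx\delta^{-k(\alpha+1-k)}.
\]
Fix an integer $d\ge k$ with $\epsilon d\ge kn/2$. By Cauchy's estimates, $g$ differs on $[0,\delta^\epsilon]$ from its Taylor polynomial of degree $d$ by at most $C$. All norms on the polynomials of degree at most $d$ are equivalent. Rescaling the interval to $[0,1]$, we conclude that
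\begin{equation}\label{eq:glow}
\delta^{-k(\alpha+1-k)+\epsilon(k-1)}\le C\Big(1+\sup_{0<z\le\delta^\epsilon}\abs{g(z)}\Big).
\end{equation}

\medskip
\emph{Step 4. The fundamental solution.}
To rule out cancellation, we couple $L$ to its adjoint. Let $\nu>0$ be a lower ellipticity constant of $L$, independent of $\delta$. Fix a smooth $\chi$ with $0\le\chi\le\nu$, $\chi=0$ on $B_1$, and $\chi=\nu$ outside $B_2$. On $\Complex^{2k}$-valued functions define
\[
\cL_\delta(u,v)=\big(Lu+\dv(\chi Dv),\,L^*v\big).
\]
This operator is elliptic with lower constant $\nu/2$. It is decoupled in $B_1$ and has constant coefficients outside $B_2$. By \eqref{eq:EL} and both parts of Lemma~\ref{lem:origin},
\begin{equation}\label{eq:EE}
E_{\cL_\delta}E_{\cL_\delta^*}\le C\delta^{-(n-2)}.
\end{equation}
In particular, $K=K_{\cL_\delta}$ is finite by Theorem~\ref{thm:gauss}.

From now on $(\cdot,\cdot)$ is the product of $L^2(\Real^n)$. Let $u$ and $v$ be the two parts of the solution of the Cauchy problem for $\cL_\delta$ with $u(0)=0$ and $v(0)=\phi$. Put $\Psi(t)=(u(t),\phi)$. Then $\abs{\Psi(t)}\le Kt^{-n/2}$. Differentiating $(u(s),v(t-s))$ in $s$, we find
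\begin{equation}\label{eq:Psi}
\Psi(t)=-\int_0^t(\chi Dv(s),Dv(t-s))\,ds .
\end{equation}
Apply Lemma~\ref{lem:davies} to $v_t=L^*v$, with $\psi=c't^{-1}\min(\operatorname{dist}(x,B_{1/2}),\frac12)$ and a small $c'>0$. This gives, for some $c>0$,
\[
\abs{\Psi(t)}\le\int_0^t\int\chi\abs{Dv}^2\le Ce^{-c/t}\delta^{-kn}.
\]

Let $0<z\le\delta^\epsilon$ and $w=\int_0^\infty e^{-zt}v(t)\,dt=(z-L^*)^{-1}\phi$. Take the Laplace transform of \eqref{eq:Psi}. Using the last bound for $t\le\delta^\epsilon$, and the bound $Kt^{-n/2}$ for $t>\delta^\epsilon$, we obtain
\[
\int\chi\abs{Dw}^2=-\int_0^\infty e^{-zt}\Psi(t)\,dt\le C(1+K\delta^{-\epsilon n/2}).
\]
Let $\zeta\in C_c^\infty(B_3)$ be real and equal to $1$ on $B_2$. The equations for $U_z$ and $w$ give
\[
g(z)=(\zeta U_z,\phi)=(D\zeta\otimes U_z,Dw)-(DU_z,D\zeta\otimes w).
\]
By Hardy's inequality in the exterior of $B_2$,
\[
\abs{g(z)}^2\le C\norm w_{H^1(B_3\setminus\overline{B_2})}^2\le C\int\chi\abs{Dw}^2\le C(1+K\delta^{-\epsilon n/2}).
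\]
Together with \eqref{eq:glow}, this yields
\[
\delta^{-2k(\alpha+1-k)+2\epsilon(k-1)}\le C(1+K\delta^{-\epsilon n/2}).
\]
By \eqref{eq:choice}, $K\delta^{(n-2)\theta}\to\infty$ as $\delta\to0$. In view of \eqref{eq:EE}, this is the assertion, with $N=4k$.

Finally, if Theorem~\ref{thm:local} held with the exponent $\theta$, then \eqref{eq:HK} would give $K\le C(E_{\cL_\delta}E_{\cL_\delta^*})^\theta$, which we have just excluded. \qed

\subsection{Proof of Theorem~\ref{thm:ex}}
Let $\kappa_0=\kappa(i)$, which is not real. Put $a_0=\kappa_0^{-1/2}$, $b_0=\kappa_0^{1/2}$ and $L_0=L[a_0,b_0]$. Let $\Omega=x_1D_2-x_2D_1$ and $\xi=(-x_2,x_1,0,\dots,0)/r$. Then
\[
\dv\big(\hat x\,(\xi\cdot Du)\big)=r^{-2}(\cD+n-2)\Omega u,\qquad\dv\big(\xi\,(\hat x\cdot Du)\big)=r^{-2}\cD\Omega u .
\]
Since $n\ne2$, the operator $r^{-2}(\cD-i)\Omega$ is a linear combination of these two. Hence, for small $\epsilon\ge0$,
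\[
L_\epsilon=L_0-i\epsilon a_0r^{-2}(\cD-i)\Omega
\]
is an elliptic operator in divergence form. Its coefficients are homogeneous of degree $0$ and smooth away from the origin.

Choose an orthonormal basis of spherical harmonics $Z$ with $\Omega Z=imZ$. Here $\abs m\le\ell$, where $\ell$ is the degree of $Z$. By \eqref{eq:radial}, $L_\epsilon(fZ)=a_0r^{-2}(p_{\ell,m}(\cD)f)Z$, where
\[
p_{\ell,m}(\lambda)=\lambda(\lambda+n-2)+\epsilon m(\lambda-i)-\kappa_0\ell(\ell+n-2).
\]
For $\ell=0$ the roots are $0$ and $2-n$. For $\ell=1$ they are $i$ and $2-n-i-\epsilon m$.

Let $\ell\ge2$, and put $s=\frac{n-2}2$ and $\tau=\ell(\ell+n-2)/(n-1)>1$. When $\epsilon=0$, the roots are $-s\pm\sqrt w$ with $w=s^2-\tau+2is\tau$. We have
\[
\abs w^2-(s^2+\tau)^2=4s^2\tau(\tau-1)>0,
\]
so $(\operatorname{Re}\sqrt w)^2=\frac12(\abs w+\operatorname{Re}w)>s^2$. Also $\ell^{-1}\operatorname{Re}\sqrt w$ has a positive limit as $\ell\to\infty$. Therefore $\operatorname{Re}\sqrt w\ge s+c\ell$ for all $\ell\ge2$, with some $c>0$. The monic polynomials $\ell^{-2}p_{\ell,m}(\ell\,\cdot)$ have bounded coefficients, which change by $O(\epsilon)$ uniformly in $\ell$ and $m$. So for small $\epsilon$ the roots of $p_{\ell,m}$ move by less than $c\ell$.

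Thus, in every case, one root $\lambda_+$ has $\operatorname{Re}\lambda_+\ge0$, and the other has real part less than $-s$. Let $L_\epsilon u=0$ in a ball centered at the origin. Each coefficient of $u$ in the basis $Z$ solves $p_{\ell,m}(\cD)f=0$. Since $u/r\in L^2$ by Hardy's inequality, it is a multiple of $r^{\lambda_+}$. By Parseval's identity, the spherical means of $\abs u^2$ are nondecreasing in $r$. Hence $E_{L_\epsilon}(0)=1$, and $E_{L_\epsilon}<\infty$ by Lemma~\ref{lem:origin}(b).

For $\epsilon=0$, complex conjugation gives $E_{L_0^*}<\infty$, so Theorem~\ref{thm:gauss} applies. The function $r^iY$ belongs to $H^1_{\rm loc}$ and solves $L_0u=0$ away from the origin. A point has zero capacity, so it is a solution in every ball. It has no continuous representative, which proves (a).

The formal adjoint of $r^{-2}\cD$ is $r^{-2}(2-n-\cD)$. So if $\lambda$ is a root of $p_{\ell,m}$, then $L_\epsilon^*(r^{2-n-\bar\lambda}Z)=0$ away from the origin. Take $\ell=1$, $m=-1$ and $\lambda=2-n-i+\epsilon$. We obtain the solution $r^{-\epsilon-i}Z$, which is unbounded near the origin and belongs to $H^1_{\rm loc}$ for small $\epsilon>0$. This proves (b). \qed

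\subsection{Proof of Theorem~\ref{thm:dini}}
(a) Fix $X=(x,t)$ and compare $L$ with the time-independent operator $L(t)$. In Lemma~\ref{lem:pert} we have $\eta(\tau)\le\omega(\tau^2)$, so $\int_0^R\eta\,d\tau/\tau$ is bounded independently of $X$. Applying that lemma in both directions shows that $P_L^R$ is finite if and only if $\sup_{x,t}P^R_{L(t)}(x,t)$ is finite. By Theorem~\ref{thm:local}, this is equivalent to $\sup_tE^R_{L(t)}<\infty$. The same argument applies to $L^\sharp$, and Lemma~\ref{lem:HK} completes the proof.

\medskip
(b) We perturb the operator $L_0=L[a_0,b_0]$ and its solution $r^iY$. Replacing $\omega$ by $\min(\omega,1)$, we may assume that $\omega\le1$. By concavity, $\omega(\sigma)/\sigma$ is nonincreasing. Let $\varphi_0\in C_c^\infty(\frac12,1)$ be nonnegative with integral $1$. For a small $\epsilon>0$, put
\[
\tilde\omega(\sigma)=\int\omega(\sigma s)\varphi_0(s)\,ds,\qquad H(\sigma)=\epsilon\int_\sigma^1\tilde\omega(s)\frac{ds}s .
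\]
Then $\omega/2\le\tilde\omega\le\omega$, so $H(\sigma)\to\infty$ as $\sigma\to0$. Moreover,
\[
\abs{H^{(j)}(\sigma)}\le C_j\epsilon\,\omega(\sigma)\sigma^{-j},\qquad j\ge1.
\]

We use the variable $y=r^2$, in which $\cD=2y\partial_y$. Define
\[
\cN h=a_0\big(\cD^2h+(\cD h)^2+(n-2+2i)\cD h\big),\qquad G(y)=H'(y)+\frac{\cN H(y)}y .
\]
Then $\abs{G^{(j)}(\sigma)}\le C_j\epsilon\,\omega(\sigma)\sigma^{-1-j}$ for $j\ge0$. For $t\le0$, put $\sigma=y-t$ and
\[
h(y,t)=H(\sigma)+tG(\sigma),\qquad\cR=\cN h-y\,h_t,\qquad b=b_0+\frac{\cR}{n-1}.
\]
For $t>0$ put $b=b_0$, and let $L(t)=L[a_0,b(\cdot,t)]$. By \eqref{eq:radial}, the function $u=r^ie^hY$ satisfies $u_t=Lu$ for $x\ne0$ and $t<0$.

The choice of $G$ gives $\cR(y,0)=0$. Every derivative of $h$ in $(y,t)$ of order $j\ge1$ is bounded by $C_j\epsilon\,\omega(\sigma)\sigma^{-j}$. Consequently
\begin{equation}\label{eq:R}
\abs{\cR}\le C\epsilon\,\omega(\sigma)\frac y\sigma,\qquad\abs{\cR_y}+\abs{\cR_t}\le C\epsilon\frac{\omega(\sigma)}\sigma .
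\end{equation}
For small $\epsilon$, the coefficient $A$ of $L$ is therefore uniformly elliptic, and $\abs x\abs{DA}\le C$.

To check \eqref{eq:mod}, let $t<t'\le0$ and $\tau=t'-t$. If $y-t'\ge\tau$, the second estimate in \eqref{eq:R} gives $\abs{\cR(y,t)-\cR(y,t')}\le C\epsilon\,\omega(\tau)$. Otherwise $\sigma\le2\tau$ at both times, and the first estimate gives the same bound. Since $b=b_0$ for $t\ge0$, condition \eqref{eq:mod} holds for small $\epsilon$.

Next, fix $t<0$ and put $s=\sqrt{-t}$. From \eqref{eq:R} and $\cR(y,0)=0$ we obtain
\[
\abs{b-b_0}\le C\min(r^2/s^2,\,s^2/r^2).
\]
Apply Lemma~\ref{lem:pert} at $X=0$ to the time-independent operator $L(t)$, with $\tilde L=L_0$. By Theorem~\ref{thm:local}, $P_{L_0}(0)\le C$. Also
\[
\eta(\tau)\le C\min\big((\tau/s)^2,(s/\tau)^{1/p}\big),
\]
so $\int_0^\infty\eta\,d\tau/\tau\le C$. Hence $E_{L(t)}(0)\le C$ uniformly in $t$. Lemma~\ref{lem:origin}(b) and complex conjugation give $\sup_t(E_{L(t)}+E_{L(t)^*})<\infty$.

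Finally, $\abs{h-H(\sigma)}\le C$, and $H(\sigma)\le\epsilon\log(1/y)$ in $Q_1$. Thus $\abs u+r\abs{Du}\le Cr^{-2\epsilon}$ there, and $u\in L^\infty(-1,0;H^1(B_1))$ for small $\epsilon$. Since the origin has zero capacity in $\Real^n$, the function $u$ is a solution in all of $Q_1$. It is unbounded in every $Q_r$, because $H(\sigma)\to\infty$ as $\sigma\to0$. So $P_L^R=\infty$ for every $R>0$, and by Lemma~\ref{lem:HK} there is no Gaussian bound. \qed

\end{document}
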